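\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\supp}{\operatorname{supp}}
\begin{document}

\title{Burgers velocity fields and Schr\"odinger interpolation\\
at arbitrary Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hspace*{1cm}
PACS numbers: 02.50.-r, 05.40.-a, 47.27.-i

\begin{abstract}
A forced Burgers velocity field is the backward drift of a
Schr\"odinger interpolation when the diffusivity of the transported
matter equals the viscosity. We remove the restriction that the two
coefficients be equal. For every viscosity $\nu>0$ and diffusivity
$\kappa\ge0$, any initial probability measure and any final density on
$\R^d$ are joined by a Markov process whose backward drift solves the
Burgers equation with a prescribed bounded smooth force potential. No
moment or entropy condition is needed, and the continuity equation
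($\kappa=0$) is included. For $d\ge2$ the interpolation is unique for
all data if and only if $\kappa=\nu$: at every other Prandtl number,
uniqueness fails for smooth densities and zero force. Without forcing,
all interpolations converge to optimal transport when $\nu$ and $\kappa$
vanish in any ratio.
\end{abstract}

\newpage

Consider the Burgers equation with a potential force,
$$\partial_tv+(v\cdot\nabla)v=\nu\triangle v+\nabla\Omega,
\qquad v=\nabla\varphi, \eqno(1)$$
on $\R^d$, together with a contaminant whose concentration obeys
$$\partial_t\Theta+(v\cdot\nabla)\Theta=\kappa\triangle\Theta . \eqno(2)$$
The viscosity $\nu>0$ and the molecular diffusivity $\kappa\ge0$ are
independent material constants. Their ratio $\nu/\kappa\in(0,\infty]$ is
the Prandtl number.

For $\kappa=\nu$, Garbaczewski and Kondrat \cite{GK}, see also
\cite{GKO}, showed that (1) and (2) belong to one Markov process,
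provided $v$ is read as its \emph{backward} drift. The matter density
then satisfies
$$\partial_t\rho+\nabla\cdot(v\rho)=-\kappa\triangle\rho . \eqno(3)$$
They obtained such processes from Schr\"odinger's boundary data problem,
in which $\rho$ is prescribed at times $0$ and $T$ and $v$ is to be
found. Existence and uniqueness for that problem are due to Fortet,
Beurling and Jamison, see \cite{Jam,Leo}. Its extension to mean field
planning \cite{Por} also has the same diffusion coefficient in both
equations.

For $\kappa\ne\nu$, transport by a \emph{given} Burgers field has been
studied in \cite{Mur,BB,ED}. At $\kappa=0$, (3) is the continuity
equation, and the boundary data problem asks for the reconstruction of
the initial velocity in the viscous adhesion model. In cosmology this
question is usually replaced by one of optimal transport
\cite{BFH,LP}. We know of no earlier solution of the boundary data
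problem for (1), (3) with $\kappa\ne\nu$.

The obstacle is visible in the Hopf--Cole variables. Put
$\theta=(\nu-\kappa)/(\nu+\kappa)$, $\varphi=-2\nu\log u$ and
$\rho=u^{1+\theta}\hat u$. Then (1) and (3) become
$$\partial_tu=\nu\triangle u-\frac{\Omega}{2\nu}u,\qquad
\partial_t\hat u+\kappa\triangle\hat u+\theta v\cdot\nabla\hat u
=(1+\theta)\Bigl(\frac{\theta|v|^2}{4\nu}+\frac{\Omega}{2\nu}\Bigr)\hat u .
\eqno(4)$$
Only for $\theta=0$ is this the adjoint pair of linear equations on
which the classical theory rests. We shall keep the first equation and
replace the second by an estimate along trajectories and a topological
argument.

Throughout, $\Omega$ is smooth on $\R^d\times[0,T]$ and bounded together
with all its derivatives, and $\rho_T$ is a probability density.
Constants $C$ may depend on $d,T,\nu,\kappa,\Omega$, and $C_\Omega$
denotes such a constant that vanishes when $\Omega=0$. The Feynman--Kac
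kernel of the first equation in (4) is
$$k(y,x,t)=(4\pi\nu t)^{-d/2}
\exp\Bigl[-\frac{|x-y|^2}{4\nu t}+h(y,x,t)\Bigr]. \eqno(5)$$
Here $e^h$ is the mean of $\exp[-\frac1{2\nu}\int_0^t\Omega\,dr]$ over
Brownian bridges from $y$ to $x$. Differentiating under this mean shows
that $h$ and each of its $x$-derivatives are $O(t)$, uniformly in $x,y$.
For a nonzero Radon measure $\mu\ge0$ set
$$u(x,t)=\int k(y,x,t)\,\mu(dy),\qquad \varphi=-2\nu\log u,\qquad
v=\nabla\varphi . \eqno(6)$$
We call $\mu$ \emph{admissible} if $u(x,T)<\infty$ for $\rho_T$-almost
every $x$. By H\"older's inequality the set $\{u(\cdot,T)<\infty\}$ is
convex, so its interior $U$ has full $\rho_T$-measure. The field $v$ is
smooth and solves (1) on $\R^d\times(0,T)$, and it is smooth up to $t=T$
over $U$.

Let $m(x,t)$ be the mean of the probability measure
$k(y,x,t)\mu(dy)/u(x,t)$. The Hessian of $\log u$ is the average of the
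Hessian of $\log k$ plus a covariance matrix. Therefore
$$v=\frac{x-m}{t}+O(t),\qquad \triangle\varphi\le\frac dt+C_\Omega,
\eqno(7)$$
where the $O(t)$ term is absent if $\Omega=0$. Inserting
$|x-a|^2/t\le|y-a|^2/s+|x-y|^2/(t-s)$ in (5) gives, for $0<s<t\le T$,
$$\varphi(x,t)\le\varphi(y,s)+\frac{|x-y|^2}{2(t-s)}
+\nu d\log\frac ts+C_\Omega . \eqno(8)$$
These two inequalities are forms of the Li--Yau estimates \cite{LY}.

Take $X_T$ with density $\rho_T$ and an independent standard Wiener
process $W$. The process with backward drift $v$ is defined by
$$X_t=X_T-\int_t^Tv(X_r,r)\,dr+\sqrt{2\kappa}\,W_{T-t},\qquad 0<t\le T .
\eqno(9)$$
For each path of $W$ this is an ordinary differential equation, uniquely
solvable up to a possible explosion. We say that an admissible $\mu$
\emph{interpolates} between $\rho_0$ and $\rho_T$ if there is almost
surely no explosion and $X_0=\lim_{t\downarrow0}X_t$ exists and has law
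$\rho_0$. Then $X$ is a continuous Markov process on $[0,T]$, its
marginals solve (3) weakly, and (2) is its backward Kolmogorov equation.
Our results are the following.

\medskip\noindent
{\bf(A)} \emph{For all $d\ge1$, $\nu>0$, $\kappa\ge0$, every probability
measure $\rho_0$ and every density $\rho_T$, an interpolation exists.}

\medskip\noindent
{\bf(B)} \emph{If $\kappa=\nu$, its velocity field is unique. If
$\kappa\ne\nu$, $d\ge2$ and $\Omega=0$, there are a density
$\rho_0\in C_c^\infty$ and a finite Gaussian mixture $\rho_T$ that admit
two interpolations with different velocity fields.}

\medskip\noindent
{\bf(C)} \emph{Let $\Omega=0$, fix $\rho_0,\rho_T$, and let
$\nu,\kappa\to0$ in any ratio. Every choice of interpolations converges
in law on $C([0,T];\R^d)$ to
$X_t=\frac tTX_T+(1-\frac tT)\nabla\psi(X_T)$, where $\nabla\psi$ is the
gradient of a convex function that carries $\rho_T$ to $\rho_0$.}

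\medskip
At $\kappa=\nu$, (A) and (B) are classical, and (C) goes back to Mikami
\cite{Mik}. The new content concerns all other Prandtl numbers.

We begin with a bound on the action
$A_t=\frac12\int_t^T|v(X_r,r)|^2dr$ that does not depend on $\mu$. Write
$t_j=2^{-j}T$.

\medskip\noindent
(a) \emph{Let $\mu$ be admissible, and let the solution of (9) exist and
be bounded on $(0,T]$ almost surely. For each $\epsilon\in(0,1)$ there is
a random variable $\zeta\ge1$, with a tail bound depending only on
$\rho_T$, such that for all $j\ge1$}
$$\varphi(X_{t_j},t_j)+(1-\epsilon)A_{t_j}\le\varphi(X_T,T)
+\frac{c_d(\nu+\kappa)}{\epsilon}
\bigl[j+\zeta+\log(1+|X_{t_j}|)\bigr]+C_\Omega . \eqno(10)$$
\emph{Moreover $X_0$ exists. With $\epsilon=\frac12$ and
$S=\zeta+|X_0|^2+|X_T|^2+\sup|W|^2$, we have for $0<t\le T$}
$$A_t\le C\Bigl(\log\frac{2T}t+S\Bigr),\qquad
\int_0^t|v(X_r,r)|\,dr\le C\sqrt t\,\Bigl(\log\frac{2T}t+S\Bigr)^{1/2}.
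\eqno(11)$$
\emph{The constants do not depend on $\mu$. For $\Omega=0$ they are also
uniform in $\nu,\kappa\le1$.}

\medskip
Indeed, $\partial_t\varphi+\frac12|v|^2=\nu\triangle\varphi+\Omega$, so
It\^o's formula in the reversed time gives
$$\varphi(X_t,t)+A_t=\varphi(X_T,T)
+\int_t^T\bigl[(\kappa-\nu)\triangle\varphi-\Omega\bigr](X_r,r)\,dr+M_t .
\eqno(12)$$
Here $M$ is a local martingale with quadratic variation $4\kappa A$, and
$M=0$ if $\kappa=0$. For $\kappa>0$ apply the maximal inequality to the
supermartingale $\exp[\frac{\epsilon}{2\kappa}(M-\epsilon A)]$. It yields
$M_t\le\epsilon A_t+2\kappa\zeta_1/\epsilon$ for all $t$, where
$\zeta_1\ge0$ and $P(\zeta_1>a)\le e^{-a}$.

If $\kappa\ge\nu$, the term with $\triangle\varphi$ in (12) is bounded by
(7), and (10) follows. If $\kappa<\nu$, that term equals
$(\nu-\kappa)\log J_t$, where
$J_t=\exp[-\int_t^T\triangle\varphi\,dr]$. For a fixed path of $W$, the
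map $X_T\mapsto X_t$ is injective and $C^1$ on the open subset of $U$
where it is defined, and $J_t$ is its Jacobian. Let $\omega$ be the
probability density proportional to $(1+|x|)^{-d-1}$. A change of
variables gives $E[J_t\,\omega(X_t)/\rho_T(X_T)]\le1$. Hence
$G=\sum_{j\ge1}2^{-j}J_{t_j}\omega(X_{t_j})/\rho_T(X_T)$ has mean at most
one, and
$$\log J_{t_j}\le j\log2+\log G+\log\rho_T(X_T)-\log\omega(X_{t_j}).$$
Thus (10) holds with $\zeta=1+\zeta_1+\log^+G+\log^+\rho_T(X_T)$.

Now add (10), with $\epsilon=\frac12$, to (8) written for the points
$(X_T,T)$ and $(X_{t_j},t_j)$. The values of $\varphi$ cancel, leaving
$$A_{t_j}\le C\bigl(j+\zeta+|X_T|^2+|X_{t_j}|^2\bigr). \eqno(13)$$
Let $R_j=\sup_{i\ge j}|X_{t_i}|$, which is finite by assumption. The
Cauchy--Schwarz inequality on the intervals $[t_{i+1},t_i]$ gives
$$\int_0^{t_j}|v|\,dr\le C\,2^{-j/2}
\bigl(\sqrt j+\sqrt\zeta+|X_T|+R_j\bigr).$$
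So $X_0$ exists, and
$R_j\le|X_0|+2\sqrt{2\kappa}\sup|W|+\int_0^{t_j}|v|\,dr$. Fix $j_0$ with
$C2^{-j_0/2}\le\frac12$. Absorbing $R_{j_0}$ on the left, we get
$R_{j_0}\le C\sqrt S$. Now (13) and the monotonicity of $A$ give the
first bound in (11), and the same dyadic summation gives the second. This
proves (a).

The bounds (11) provide a modulus of continuity on all of $[0,T]$.
Consequently, \emph{a family of such processes with the same $\rho_T$ is
tight on $C([0,T];\R^d)$ as soon as the laws of $X_0$ are tight.}

Next we take $\mu$ in the set $\cP(K)$ of probability measures on a
compact set $K$, with the weak topology. Multiplying $\mu$ by a constant
does not change $v$.

\medskip\noindent
(b) \emph{For $\mu\in\cP(K)$ the solution of (9) exists, is bounded, and
ends at a point $X_0\in\supp\mu$. The law $\Phi(\mu,\rho_T)$ of $X_0$
depends continuously on $\mu$.}

\medskip
To see this, put $b_t=\sqrt{2\kappa}W_{T-t}$ and $\xi_t=X_t-b_t$. By (7),
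$(\xi_t/t)'=(b_t-m)/t^2+O(1)$. Since $m$ lies in the convex hull of $K$,
integration gives
$|\xi_t|\le|X_T|+\sup|b|+\max_K|y|+C$. So (a) applies, and (10) shows
that $\varphi(X_{t_j},t_j)\le O(j)$ along almost every path. On the other
hand, (5) gives
$$\varphi(x,t)\ge\frac{{\rm dist}(x,\supp\mu)^2}{2t}
+\nu d\log(4\pi\nu t)-C .$$
Hence ${\rm dist}(X_{t_j},\supp\mu)^2=O(j2^{-j})$, and
$X_0\in\supp\mu$. If $\mu_n\to\mu$, then $v_n\to v$ locally uniformly on
$\R^d\times(0,T]$, so $X^n_t\to X_t$ almost surely for each $t>0$. By
(11), $X^n_t-X^n_0\to0$ in probability as $t\downarrow0$, uniformly in
$n$. Thus $X_0^n\to X_0$ in probability, which proves (b).

The topological ingredient is a standard consequence of Brouwer's degree,
in the spirit of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}.

\medskip\noindent
(c) \emph{Let $K_1,\dots,K_N$ be compact. A continuous map $\Psi$ of
$\prod_i\cP(K_i)$ into itself that satisfies
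$\supp\Psi_i(\sigma)\subset\supp\sigma_i$ for all $i$ and $\sigma$ is
onto.}

\medskip
For finite sets $F_i\subset K_i$, the product $\prod_i\cP(F_i)$ is a
convex polytope, and $\Psi$ maps each of its faces into itself. The
linear homotopy from $\Psi$ to the identity therefore preserves the
boundary. So $\Psi$ has degree one on the polytope and maps onto it. The
image of $\Psi$ is thus dense. It is also compact, and (c) follows.

\medskip
We can now prove (A). For compactly supported $\rho_0$ it follows from
(b) and (c), applied to $\Psi=\Phi(\cdot,\rho_T)$. In general choose
compactly supported $\rho_0^n\to\rho_0$ and interpolating measures
$\mu_n$, normalised by $u_n(0,3T/4)=1$. Construct the processes $X^n$
from the same $X_T$ and $W$. They are tight by (a). Using first (10) with
$j=1$ and then (8), we obtain
$$u_n(X_T,T)\le e^{C(\zeta_n+|X^n_{T/2}|)}\,u_n(X^n_{T/2},T/2)
\le e^{C(\zeta_n+|X^n_{T/2}|^2)} .$$
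The random variables $u_n(X_T,T)$ are therefore tight. In particular,
$u_n(x_n,T)$ is bounded for some bounded sequence $x_n$. By (8),
$$\sup_n\int e^{-|y|^2/4\nu t}\mu_n(dy)<\infty\qquad\hbox{for every }t<T.$$
Along a subsequence, $\mu_n$ converges vaguely to a measure $\mu$. The
last bound controls the tails, so $u_n\to u$ and
$\nabla u_n\to\nabla u$ locally uniformly on $\R^d\times(0,T)$. In
particular $u(0,3T/4)=1$ and $\mu\neq0$. Vague convergence and tightness
also give $u(X_T,T)\le\liminf u_n(X_T,T)<\infty$ almost surely. Hence
$\mu$ is admissible.

Pass to a further subsequence along which $(X^n,W)$ converges in law to a
pair $(X,W)$ of continuous processes. Then $X_0$ has law $\rho_0$, while
$X_T$ has law $\rho_T$ and is independent of $W$. The increments of (9)
between any two times in $(0,T)$ pass to the limit. Since $X_T\in U$, the
upper time can be sent to $T$. Thus $X$ solves (9), and (A) is proved.

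\medskip
We turn to (B). For $\kappa=\nu$, (9) is the Doob transform of the
Feynman--Kac kernel used in \cite{GK}, and the law of $(X_0,X_T)$ is
$$k(y,x,T)\,\mu(dy)\,\frac{\rho_T(x)\,dx}{u(x,T)} .$$
Jamison's theorem \cite[Theorem 3.2]{Jam} states that, for a continuous
positive kernel $k$ and two probability measures on $\R^d$, there is
exactly one $\sigma$-finite product measure whose product with $k$ has
those marginals. So $\mu$ is determined up to a factor, and $v$ is
unique.

Now let $\Omega=0$, $d\ge2$ and $\alpha=\kappa/\nu\ne1$. The idea is that
the part of $\mu$ which attracts a particle need not be the part on which
it lands. Increasing $\mu$ on a set can then \emph{lower} the probability
of ending in that set.

We first take $\mu=\sum_iw_i\delta_{y_i}$, with distinct points $y_i$ on
the unit circle of a coordinate plane. In the variables
$Z=X_t/(2\nu t)$ and $s=(1/t-1/T)/(2\nu)$, equations (7) and (9) read
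$$dZ=\sum_ip_iy_i\,ds+\sqrt\alpha\,dB_s,\qquad
p_i=\frac{w_ie^{Z\cdot y_i}}{\sum_kw_ke^{Z\cdot y_k}}, \eqno(14)$$
with a standard Wiener process $B$. At $\alpha=1$ this is Eldan's
stochastic localisation \cite{Eld}. For two atoms at distance $\delta$,
the quantity $\ell=\log(p_1/p_2)$ obeys
$$d\ell=\tfrac12\delta^2\tanh(\ell/2)\,ds+\sqrt\alpha\,\delta\,dB'_s
\eqno(15)$$
with a scalar Wiener process $B'$. It tends to $+\infty$ if $X_0=y_1$ and
to $-\infty$ if $X_0=y_2$. The probability of ending at $y_1$, given the
starting value $\ell$, is therefore the scale function
$$f(\ell)=c_\alpha\int_{-\infty}^{\ell}[\cosh(r/2)]^{-2/\alpha}dr,
\qquad f(+\infty)=1 . \eqno(16)$$
It does not depend on $\delta$, and $f(\ell)\asymp e^{\ell/\alpha}$ for
$\ell\le0$. For $\alpha=0$ we have instead $f(\ell)=1_{\ell>0}$ when
$\ell\ne0$. Let $\gamma_0$ be the standard Gaussian density. If
$\rho_T=\gamma_0$, the probability of ending at $y_1$ is
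$$E\,f\Bigl(\log\frac{w_1}{w_2}+\frac{(y_1-y_2)\cdot X_T}{2\nu T}\Bigr).
\eqno(17)$$
For every $\alpha\ge0$ this is a continuous, strictly increasing function
of $\log(w_1/w_2)$ with values in $(0,1)$.

The function $f$ also governs the splitting of an atom in a larger
configuration.

\medskip\noindent
(d) \emph{Replace an atom of weight $w$ at $y$ by an atom of weight $w^+$
at $y'$ and one of weight $w^-=w-w^+\ne w^+$ at $y$. As $y'\to y$ along
the circle, the probabilities of ending at the other atoms tend to their
former values. The probability of ending at $y'$ tends to
$f(\log(w^+/w^-))$ times the former probability of ending at $y$.}

\medskip
By (b), only the division of probability between $y'$ and $y$ needs
proof. Let $\delta=|y'-y|$, let $\ell$ be the logarithm of the ratio of
the $p_i$ at $y'$ and at $y$, and let $\pi$ be the sum of the remaining
$p_i$. Then $\ell$ satisfies (15) with an additional drift of size at
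most $2\delta\pi$. Fix a small ball $O$ around $y$, away from the other
atoms. While $X_t\in O$, we have $\pi\le C'e^{-cs}$ with constants
independent of $\delta$.

Given $\eta>0$, (11) provides a time $t_*>0$, independent of small
$\delta$, with the following property. Outside an event of probability
$\eta$, either $X_0\in\{y,y'\}$ and $X_t\in O$ for all $t\le t_*$, or
$X_0\notin\{y,y'\}$ and $X_{t_*}\notin O$. At time $t_*$ we have
$\ell\to\log(w^+/w^-)$ in probability as $\delta\to0$. On the event
$X_{t_*}\in O$, follow the process from $t_*$ towards $t=0$ until it
leaves $O$. The additional drift has total integral $O(\delta)$. For
$\alpha>0$, $f(\ell)$ thus differs from a bounded martingale by
$O(\delta)$. For $\alpha=0$, the main drift has the sign of $\ell$, so
$\ell$ keeps its sign when $\delta$ is small. Optional stopping in the
first case, and this observation in the second, give
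$$P(X_0=y')=f\bigl(\log(w^+/w^-)\bigr)\,P(X_0\in\{y,y'\})+O(\eta)+o(1).$$
This proves (d).

Start now with unit atoms at two antipodal points $\pm y_*$, and call
them the tips. From each tip split off $n$ satellites in turn, all on its
counterclockwise side and each much closer to the tip than the previous
one. At each step the new satellite takes a fraction $q$ of the weight
then left at the tip. The tip retains the weight $(1-q)^n$.

We allow the weights of all satellites of a cluster, or the weight of its
tip, to be doubled afterwards. Either way, every splitting has
$q/2\le w^+/w^-\le4q$ for small $q$. Apply (d) repeatedly, with
$\rho_T=\gamma_0$. By choosing the successive distances small, we can
arrange the following to any desired accuracy, for all these weightings
at once. The choice between the two clusters is given by (17) with their
total weights. Given the cluster, the probability of ending at its tip is
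$\prod_{k\le n}(1-f_k)$, where $f_k\asymp q^{1/\alpha}$ uniformly in $k$
and $n$ (and $f_k=0$ if $\alpha=0$).

Choose $\beta$ strictly between $1$ and $1/\alpha$, with $1/0=\infty$.
Put $n=\lfloor q^{-\beta}\rfloor$ and let $q\to0$. If $\alpha<1$, then
$nq\to\infty$ and $nq^{1/\alpha}\to0$. The satellites carry almost all
the weight, but the particle ends at the tip with conditional probability
tending to one. If $\alpha>1$, then $nq\to0$ and
$nq^{1/\alpha}\to\infty$, and the roles are reversed. In both cases each
cluster consists of a \emph{heavy} part and a \emph{target} part, one of
which is the tip and the other the set of satellites.

Let $I$ be the union of the heavy part at $y_*$ and the target part at
$-y_*$. Its points are consecutive on the circle. Number all $N=2n+2$
atoms cyclically so that $I=\{1,\dots,k\}$. Let $w$ be the original
weights, and let $w'$ be obtained by doubling them on $I$. Up to errors
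that vanish with $q$, ending in $I$ is the same as choosing the cluster
at $-y_*$. The doubling changes the total weights at $(y_*,-y_*)$ from
$(1,1)$ to nearly $(2,1)$, which makes that choice strictly less likely
by (17).

For a density $\gamma$, let $D(\gamma)$ be the vector of probabilities of
ending at $y_1,\dots,y_N$ under $w'$, minus the same vector under $w$,
both computed with $\rho_T=\gamma$. It is linear in $\gamma$ and lies in
$V=\{r\in\R^N:\sum_ir_i=0\}$. We have shown that $q$ and the points can
be fixed so that
$$\sum_{i\in I}D(\gamma_0)_i<0 . \eqno(18)$$

We next cancel $D(\gamma_0)$ by adding particles that start far away.
Indices are taken modulo $N$. The chord $[y_i,y_{i+1}]$ is an edge of the
convex hull of the atoms. Let $\mathbf n_i$ be its outer normal in the
plane, and let $\gamma_i$ be $\gamma_0$ translated by
$\Lambda\mathbf n_i$. By (14), this translation is equivalent to
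multiplying every $w_l$ by $\exp(\Lambda\mathbf n_i\cdot y_l/2\nu T)$. As
$\Lambda\to\infty$, only the atoms $i$ and $i+1$ survive after
normalisation, with unchanged weight ratio. Put
$\lambda_i=\log(w_i'/w_i)$. By (b) and (17),
$$D(\gamma_i)\longrightarrow a_i(e_i-e_{i+1}),\qquad
{\rm sign}\,a_i={\rm sign}(\lambda_i-\lambda_{i+1}), \eqno(19)$$
where $e_1,\dots,e_N$ is the standard basis of $\R^N$.

Write $-D(\gamma_0)=\sum_ig_i(e_i-e_{i+1})$. The $g_i$ are determined up
to a common additive constant, and (18) says that $g_k>g_N$. Choose the
constant so that $g_k>0>g_N$ and no $g_i$ vanishes. Since $\lambda$
equals $\log2$ on $I$ and $0$ elsewhere, $\lambda_i-\lambda_{i+1}$ has
the sign of $g_i$ for $i=k$ and $i=N$. The other edges form two disjoint
paths, on each of which $\lambda$ is constant. An arbitrarily small
change of $w'$ therefore gives $\lambda_i-\lambda_{i+1}$ the sign of
$g_i$ on those edges too. By (b), the $g_i$ can be chosen to change
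continuously, so they keep their signs. We arrive at
$$D(\gamma_0)+\sum_{i=1}^N\frac{g_i}{a_i}\,a_i(e_i-e_{i+1})=0,
\qquad \frac{g_i}{a_i}>0 . \eqno(20)$$

The vectors $e_i-e_{i+1}$ span $V$, so this positive relation is stable.
For all $(D_0,\dots,D_N)\in V^{N+1}$ near the $N+1$ vectors in (20),
there are coefficients $c_j>0$, continuous in the $D_j$, such that
$$\sum_{j=0}^Nc_j=1,\qquad \sum_{j=0}^Nc_jD_j=0 . \eqno(21)$$
To obtain them, project the coefficient vector of (20) orthogonally on
the kernel of the full-rank map $c\mapsto\sum_jc_jD_j$, and normalise.
Fix $\Lambda$ so large that $(D(\gamma_j))_j$ lies in this open
neighbourhood, and that under $w$ each $\gamma_i$, $i\ge1$, sends a
positive probability to $y_i$. With $\rho_T=\sum_jc_j\gamma_j$, the
weights $w$ and $w'$ now produce the same atomic law of $X_0$.

It remains to make this law smooth. Let $K_i$ be disjoint closed balls of
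small radius around the $y_i$, and let $\chi_i$ be smooth probability
densities supported in them. For $\sigma_i,\sigma_i'\in\cP(K_i)$ put
$\mu=\sum_iw_i\sigma_i$ and $\mu'=\sum_iw_i'\sigma_i'$, and define
$$D_j=\bigl(\Phi(\mu',\gamma_j)(K_i)-\Phi(\mu,\gamma_j)(K_i)\bigr)_{i=1}^N .$$
By (b), $D_j$ belongs to $V$ and is continuous in $(\sigma,\sigma')$. It
tends to $D(\gamma_j)$, uniformly in $(\sigma,\sigma')$, as the radius
shrinks. For a small radius we may thus take the $c_j$ from (21) and set
$\rho_T=\sum_jc_j\gamma_j$. Then $\Phi(\mu,\rho_T)$ and
$\Phi(\mu',\rho_T)$ give the same mass $P_i>0$ to each $K_i$.

The normalised restrictions of these two measures to the $K_i$ define a
continuous map of $\prod_i\cP(K_i)\times\prod_i\cP(K_i)$ into itself. By
(b) it does not enlarge supports. By (c) there is a pair
$(\sigma,\sigma')$ for which both restrictions to $K_i$ equal $\chi_i$,
for every $i$. For this pair, both $\mu$ and $\mu'$ interpolate between
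$\rho_0=\sum_iP_i\chi_i$ and $\rho_T$. If their velocity fields were
equal, the ratio of the corresponding solutions of the heat equation
would be constant, and $\mu'$ would be a multiple of $\mu$. This is
impossible, because $\mu'(K_i)/\mu(K_i)=e^{\lambda_i}$ depends on $i$.
The proof of (B) is complete.

\medskip
Statement (C) follows from the explicit factor $\nu+\kappa$ in (10). The
interpolations are tight by (a), so it suffices to identify their limit
points. Take $N$ independent copies $X^1,\dots,X^N$ of an interpolation,
with cyclic indices, and fix $t=t_j$. Add the inequalities (10) for these
copies to the inequalities (8) for the pairs $(X_T^{i+1},T)$,
$(X^i_t,t)$. All values of $\varphi$ cancel, and
$$(1-\epsilon)\sum_iA^i_t\le\sum_i\frac{|X_T^{i+1}-X_t^i|^2}{2(T-t)}+o(1)$$
with an error that vanishes in probability. Here $A_t$ is half the
Dirichlet integral of $X_r-\sqrt{2\kappa}W_{T-r}$ over $[t,T]$, which is
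lower semicontinuous under uniform convergence. Pass to the limit, and
then let $\epsilon\to0$ and $j\to\infty$. Independent copies of any limit
process satisfy, almost surely,
$$\sum_i\int_0^T|\dot X^i_r|^2dr\le\frac1T\sum_i|X_T^{i+1}-X_0^i|^2 .
\eqno(22)$$
For $N=1$ this forces the paths to be straight lines traversed at
constant speed. For general $N$ it then says that the law of $(X_T,X_0)$
has cyclically monotone support. By McCann's theorem \cite{McC}, when the
first marginal has a density there is exactly one such coupling, and it
is induced by the gradient of a convex function. This proves (C).

Two questions are left open. We do not know whether uniqueness holds for
$d=1$ and $\kappa\ne\nu$. Also, the Hopf--Cole datum $\mu$ is only shown
to be a measure, so the smoothness of $v$ is asserted for $t>0$ and not
at $t=0$.

In the special case $\kappa=0$, equation (9) is deterministic, and its
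velocity $-2\nu\nabla\log u$ is, for $\Omega=0$, twice that of the
heat-flow transport of Kim and Milman \cite{KM}. The transported density
is therefore not $u$ itself. Statement (A) shows that the viscous
adhesion model can nevertheless produce any final density exactly, from
any initial distribution of matter. By (B) the two distributions need not
determine the velocity field, and by (C) the resulting ambiguity in the
particle paths disappears with the viscosity.

\end{document}
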